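\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\kV}{{\cal V}}
\newcommand{\kN}{{\cal N}}
\newcommand{\kE}{{\cal E}}
\newcommand{\eps}{\epsilon}
\newcommand{\proof}{\noindent{\em Proof:} }
\newcommand{\qed}{\hfill$\Box$\vspace{2mm}}
\newtheorem{claim}{Claim}[section]
\newtheorem{theo}[claim]{Theorem}
\newtheorem{lem}[claim]{Lemma}
\newtheorem{cor}[claim]{Corollary}
\newtheorem{rem}[claim]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Potential approximations to $\delta'$: the optimal squeezing rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small Abstract: Exner, Neidhardt and Zagrebnov proved that three
potentials of width $\eps$ and spacing $a$, coupled according to the
Cheon--Shigehara scheme, approximate the $\delta'$ interaction in the
norm-resolvent sense if $\eps/a^{12}\to0$. We find the optimal
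condition. For their class of potentials it is $\eps=O(a^5)$. For
potentials with a finite $p$-th moment it is $\eps=O(a^{1+2/p})$ if
$p<2$, and $\eps=o(a^2)$ if $p\ge2$. We also prove an error estimate
for arbitrary integrable potentials and, under a condition on the two
outer ones, a necessary and sufficient condition for a given triple.}
\end{quote}

\section{Introduction}

The $\delta$ interaction on the line is a limit of squeezed potentials
with a fixed integral \cite{AGHH,BFT}. Its companion, the $\delta'$
interaction $\Xi_\beta$ of strength $\beta\ne0$, is much harder to
reach by local potentials. \v{S}eba \cite{Se} observed that scaled
potentials of zero mean do not produce it, and it is not among the
limits of the families $\eps^{-2}V(x/\eps)$ found by Golovaty and
Hryniv \cite{GH}. Nonlocal approximations, on the other hand, are
available \cite{Se,Go}.

Cheon and Shigehara (CS) \cite{CS} obtained the $\delta'$ boundary
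conditions from three $\delta$ interactions with a vanishing spacing $a$
and diverging couplings; see \cite{AN} for general zero-range
potentials. Exner, Neidhardt and Zagrebnov \cite{ENZ} replaced the three
$\delta$'s by potentials of width $\eps$ and considered the operators
\begin{equation}\label{H}
H_\beta=-\frac{d^2}{dx^2}+\frac{\beta}{a^2}\,\mu_0
+\Big(\frac2\beta-\frac1a\Big)(\mu_1+\mu_{-1}),\qquad
\mu_j=\frac1\eps\,V_j\Big(\frac{x-ja}{\eps}\Big),
\end{equation}
with $\int V_j=1$ and $a=a(\eps)\to0$. Their main theorem says that
$H_\beta\to\Xi_\beta$ in the norm-resolvent sense if $V_j\in L^2(\bR)$,
$\int|s|^{1/2}|V_j(s)|\,ds<\infty$, and $\eps/a^{12}\to0$. They left the
optimal relation between $\eps$ and $a$ aside.

Among later works, the closest is that of Zolotaryuk \cite{Zo}, who
computed transfer matrices of two and three rectangular layers squeezed
at two different rates, with couplings of a common order. Granet
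\cite{Gr} reproduced the jump of odd wave functions by smooth potentials
built from a prescribed solution. Neither paper deals with the family
(\ref{H}), and we know of no improvement of the exponent $12$.

Our main result, Theorem~\ref{optimal}, settles the question. For a
fixed $\beta$, the convergence holds for all triples with a finite $p$-th
moment {\em if and only if}
\begin{equation}\label{rate}
\eps=O(a^{1+2/p})\quad\mbox{for}\ \ 0<p<2,\qquad\quad
\eps=o(a^2)\quad\mbox{for}\ \ p\ge2.
\end{equation}
Under the hypotheses of \cite{ENZ} the right exponent is thus $5$, and
square integrability is not needed. We also show that a {\em given}
triple with finite second moments yields $\Xi_\beta$ for every $\beta$ if
and only if $\eps=o(a^2)$. This is a special case of a criterion which
allows any integrable $V_0$. The criterion does require a one-sided
condition on $V_{\pm1}$ which we have not been able to remove.

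The proofs rest on a Liouville transformation which turns the CS triple,
up to a small error, into three $\delta$ interactions with {\em fixed}
positions and couplings. After that we can use known ideas about
singular potentials: the quasi-derivatives of Savchuk and Shkalikov
\cite{SS}, and the continuity of the resolvent in the uniformly local
$W^{-1,2}$ norm of the potential, due to Hryniv and Mykytyuk \cite{HM}.
A convergence criterion in terms of multiplier norms was given, in the
setting of homogenization, by Borisov \cite{Bo}. Truncated moments
similar to ours control the approximation of a single $\delta$ in
\cite{CNS}.

The paper is arranged as follows. Section~2 describes the
transformation. In Section~3 we estimate the difference of the
resolvents and deduce that (\ref{rate}) is sufficient. Section~4 shows
that it is necessary, and Section~5 treats a given triple.

\section{Liouville approach to the CS approximation}

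The operator $\Xi_\beta$ acts as $-d^2/dx^2$ on the functions
$u\in W^{2,2}(\bR\setminus\{0\})$ satisfying
\begin{equation}\label{bc}
u'(0+)=u'(0-)=:u'(0),\qquad u(0+)-u(0-)=\beta u'(0).
\end{equation}
Its spectrum consists of $[0,\infty)$ and, for $\beta<0$, of the
eigenvalue $-4/\beta^2$ \cite[Sec.~I.4]{AGHH}.

By a {\em profile} we mean a real $V\in L^1(\bR)$ with $\int V=1$. The
set of profiles with $\int|s|^p|V(s)|\,ds<\infty$ is denoted by $\kV_p$.
For any three profiles, (\ref{H}) is defined by its quadratic form on
$W^{1,2}(\bR)$. We regard the $\mu_j$ as measures. The function
$a=a(\eps)\in(0,\frac12]$ is arbitrary, subject only to $a\to0$ as
$\eps\to0$. Convergence of operators always means norm-resolvent
convergence as $\eps\to0$. Constants $c,C>0$ do not depend on $a$ and
$\eps$, and we put
$$ \lambda:=\eps/a^2. $$

We introduce a weight, a new coordinate, and the corresponding map of
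functions,
$$
w(x):=\min\Big\{1,\;a+(1-a)\frac{|x|}a\Big\},\quad
t(x):=\int_0^x\frac{dx'}{w(x')^2},\quad
(J\phi)(x):=w(x)\phi(t(x)).
$$
The function $t$ is odd, with $t(x)=x/(aw(x))$ for $|x|\le a$ and
$t(x)=x+1-a$ for $x\ge a$. In particular, $t(\pm a)=\pm1$ and
\begin{equation}\label{wt}
w(x)\,(1-t(x))=a-x\qquad\mbox{for}\ \ x\ge0.
\end{equation}
The map $J$ is a bijection of $W^{1,2}(\bR)$ onto itself. We have
$\|J\phi\|^2=\int\rho|\phi|^2dt$, where $\rho(t(x)):=w(x)^4$. If $\rho_0$
is the indicator of $\{|t|>1\}$, then $\|\rho-\rho_0\|_{L^1}\le2a$.

The profiles will enter through two real measures on the $t$ axis,
\begin{align*}
\int g\,dq&:=\frac1{a^2}\int w^2\,(g\circ t)\,d\mu_0,\\
\int g\,db&:=\frac1a\Big\{g(1)+g(-1)
-\int w^2\,(g\circ t)\,d(\mu_1+\mu_{-1})\Big\}.
\end{align*}
They do not depend on $\beta$. For the exact CS triple one would have
$q=\delta_0$ and $b=0$.

\begin{lem}\label{transform}
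The form of $H_\beta-z$ evaluated at $J\phi$ equals
$\int|\phi'|^2dt+\int|\phi|^2d\Gamma$, where $\Gamma=\Gamma^0+E$ and
\begin{align}
\Gamma^0&:=(\beta-2)\delta_0+(2/\beta-1)(\delta_1+\delta_{-1})-z\rho_0,
\label{Gamma0}\\
E&:=\beta(q-\delta_0)+(1-2a/\beta)\,b+2a\delta_0-z(\rho-\rho_0).
\label{E}
\end{align}
\end{lem}
\proof For $u=J\phi$ we have, in the sense of distributions,
$$
|u'|^2=w^{-2}|\phi'\circ t|^2+\big(ww'|\phi\circ t|^2\big)'
-ww''|\phi\circ t|^2 .
$$
Since $w''=(a^{-1}-1)(2\delta_0-\delta_a-\delta_{-a})$ and $w(0)=a$,
this gives
$$
\|u'\|^2=\|\phi'\|^2-2(1-a)|\phi(0)|^2
+(a^{-1}-1)\big(|\phi(1)|^2+|\phi(-1)|^2\big).
$$
The potential contributes the measure
$\beta q+(2/\beta-1/a)(\delta_1+\delta_{-1}-ab)$, and the spectral
parameter contributes $-z\rho$. It remains to add these terms. \qed

We regard $P:=-d^2/dt^2+\Gamma$ and $P^0:=-d^2/dt^2+\Gamma^0$ as
operators from $W^{1,2}(\bR)$ to $W^{-1,2}(\bR)$, and $J$ as an operator
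from $W^{1,2}(\bR)$ to $L^2(\bR)$. By the lemma, $P$ is invertible exactly
when $z\notin\sigma(H_\beta)$, and then
\begin{equation}\label{res}
(H_\beta-z)^{-1}=JP^{-1}J^*.
\end{equation}
The limit has a similar representation. Put $(J_0\phi)(x):=\phi(x\pm1)$
for $\pm x>0$. Estimating $|\phi|$ by its supremum for $|x|<a$, and using
$\|\phi(\cdot+a)-\phi\|\le a\|\phi'\|$ elsewhere, we get
\begin{equation}\label{JJ}
\|J-J_0\|\le C\sqrt a .
\end{equation}

\begin{lem}\label{model}
If $z\notin\sigma(\Xi_\beta)$, then $P^0$ is invertible and
$(\Xi_\beta-z)^{-1}=J_0(P^0)^{-1}J_0^*$. The function
$\phi=(P^0)^{-1}J_0^*f$ satisfies
$\|\phi\|_\infty+\|\phi'\|_\infty\le C\|f\|$.
\end{lem}
\proof A solution of $P^0\phi=J_0^*f$ is affine on $[-1,0]$ and on
$[0,1]$. The matching conditions at $0$ and $\pm1$ then read
\begin{equation}\label{match}
\phi(0)=\frac{\phi(1)+\phi(-1)}\beta,\qquad
\phi'(1+0)=\phi'(-1-0)=\frac{\phi(1)-\phi(-1)}\beta .
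\end{equation}
Thus $u=J_0\phi$ satisfies (\ref{bc}) and $(\Xi_\beta-z)u=f$, and it
determines $\phi$. In particular, $P^0$ is injective. As a compact
perturbation of the invertible operator $-d^2/dt^2-z$, it is therefore
invertible. The last claim follows from (\ref{match}) and
$\|u\|_{W^{2,2}(\bR\setminus\{0\})}\le C\|f\|$. \qed

\section{Approximation of $\delta'$ by integrable potentials}

We write $\|\cdot\|_{1,2}$ for the norm of $W^{1,2}(\bR)$. For a measure
$\nu$ we put
$$
\|\nu\|_*:=\sup\Big\{\Big|\int\phi\bar\chi\,d\nu\Big|:\;
\|\phi\|_{1,2},\|\chi\|_{1,2}\le1\Big\}.
$$
A partition of unity and a cut-off function give the well-known
equivalence
\begin{equation}\label{unif}
c\,\|\nu\|_*\le\sup_{t\in\bR}\|\nu\|_{W^{-1,2}(t-1,t+1)}\le C\|\nu\|_* .
\end{equation}
On a bounded interval, the $W^{-1,2}$ norm of $\nu$ is equivalent to the
$L^2$ norm of its primitive with mean zero. The distance from the exact
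CS triple will be measured by
$$ D:=\|q-\delta_0\|_*+\|b\|_* . $$
To estimate it we set $\omega(s):=\min\{1,\eps|s|/a\}$ and
$\Phi:=\Phi_0+\Phi_1$, where
$$
\Phi_0:=\int\Big(\frac\omega a+\frac{\omega^2}{a^2}\Big)|V_0|\,ds,\qquad
\Phi_1:=\int\frac\omega a\,\big(|V_1|+|V_{-1}|\big)\,ds .
$$

\begin{lem}\label{moments}
Let $\gamma\in\{\frac12,1\}$, $|g|\le1$, and
$|g(t)-g(t')|\le|t-t'|^\gamma$. Then
$$
\Big|\int g\,d(q-\delta_0)\Big|\le C(\Phi_0+\Phi_0^\gamma),\qquad
\Big|\int g\,db\Big|\le C(\Phi_1+\Phi_1^\gamma).
$$
In particular, $\|q-\delta_0\|_*\le C(\Phi_0+\Phi_0^{1/2})$ and
$\|b\|_*\le C(\Phi_1+\Phi_1^{1/2})$.
\end{lem}
\proof At $x=\eps s$ we have $1\le w/a\le1+\omega/a$ and
$\min\{1,|t|\}\le\omega/a$, so
$$
|a^{-2}w^2g(t)-g(0)|\le2\omega/a+(\omega/a)^2+2(\omega/a)^\gamma .
$$
At $x=\pm a+\eps s$ we have $0\le1-w^2\le2\omega$. If $\omega\le\frac12$,
then $w\ge\frac12$ between $x$ and $\pm a$, whence
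$|t\mp1|\le4a\omega$. Otherwise $|g(t)-g(\pm1)|\le4\omega$. In both cases
$$
a^{-1}|g(\pm1)-w^2g(t)|\le6\omega/a+4(\omega/a)^\gamma .
$$
We integrate these bounds against $|V_j(s)|$, using $\int V_j=1$ and the
H\"older inequality. The last claim follows because products of
$W^{1,2}$ functions are bounded and H\"older continuous with exponent
$\frac12$. \qed

\begin{theo}\label{error}
Let $V_j$ be arbitrary profiles, $\beta\ne0$, and
$z\notin\sigma(\Xi_\beta)$. If $a+D$ is small enough, then
$z\notin\sigma(H_\beta)$ and
$$
c\sqrt a\le\big\|(H_\beta-z)^{-1}-(\Xi_\beta-z)^{-1}\big\|
\le C\big(\sqrt a+\min\{D,\Phi\}\big).
$$
In particular, $\Phi\to0$ implies $D\to0$, and $D\to0$ implies
$H_\beta\to\Xi_\beta$ for every $\beta\ne0$.
\end{theo}
\proof By (\ref{E}) we have $\|E\|_*\le C(a+D)$. Hence $P$ has a uniformly
bounded inverse, and $\|P^{-1}-(P^0)^{-1}\|\le C(a+D)$. In view of
(\ref{res}), (\ref{JJ}) and Lemma~\ref{model}, the difference of the
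resolvents equals
$$ J_0\big(P^{-1}-(P^0)^{-1}\big)J_0^*+O(\sqrt a). $$
This proves the upper bound with $D$. To get the one with $\Phi$ we may
assume $\Phi\le1$, and we write
$$
P^{-1}-(P^0)^{-1}=-(P^0)^{-1}E(P^0)^{-1}
+(P^0)^{-1}EP^{-1}E(P^0)^{-1}.
$$
The last term is $O((a+D)^2)=O(a^2+\Phi)$ by Lemma~\ref{moments}. After
sandwiching between $J_0$ and $J_0^*$, the matrix elements of the first
term are of the form $\int\phi\bar\chi\,dE$, where $\phi$ and $\chi$ are
bounded and Lipschitz by Lemma~\ref{model}. Lemma~\ref{moments} with
$\gamma=1$ shows that this term is $O(a+\Phi)$.

For the lower bound, fix $f$ such that $\phi^0:=(P^0)^{-1}J_0^*f$ has
$\phi^0(1)=1$. Then $\phi:=P^{-1}J^*f$ satisfies
$\|\phi-\phi^0\|_\infty\le C(\sqrt a+D)$. For $a/4<x<a/2$ we have
$\frac14\le w\le\frac34$, and $|t-1|\le4a$ by (\ref{wt}). Consequently
$|J\phi-J_0\phi^0|\ge\frac18$ on this interval if $a+D$ is small. \qed

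\begin{cor}\label{sufficient}
If $V_j\in\kV_p$, $j=0,\pm1$, and (\ref{rate}) holds, then
$H_\beta\to\Xi_\beta$ for every $\beta\ne0$. If $V_0\in\kV_2$ and
$V_{\pm1}\in\kV_1$, then $\Phi\le C(\lambda+\lambda^2)$, so for
$\eps=o(a^2)$ the error is $O(\sqrt a+\eps/a^2)$.
\end{cor}
\proof The second claim follows from $\omega/a\le\lambda|s|$, and it
covers the case $p\ge2$. Let $p<2$. Then $\eps/a\to0$, so
$(a/\eps)^p\omega(s)^2$ tends to zero pointwise, and it is bounded by
$|s|^p$. By dominated convergence,
$$ a^{-2}\int\omega^2|V_j|\,ds=o(\eps^pa^{-2-p})=o(1). $$
The Schwarz inequality gives $a^{-1}\int\omega|V_j|\to0$ as well, so
$\Phi\to0$. \qed

\section{Optimal character of the squeezing rate}

From now on we work along a sequence $\eps_n\to0$ and mark the
corresponding objects by the index $n$. We take $z=-\kappa^2$ with
$\kappa\ge3$, and all functions are real unless stated otherwise.

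Let $\kN(T)$ denote the maximal dimension of a subspace on which the form
$T$ is negative definite. We have $\kN(T+T')\le\kN(T)+\kN(T')$, and a
Dirichlet condition at one point changes $\kN$ by at most one.

\begin{lem}\label{baire}
Let $H_n(\theta)$ be the operators (\ref{H}), where $\theta$ runs through
a compact interval and either $\beta=\theta$ or $V_0$ depends affinely on
$\theta$. Suppose that for each $\theta$ they converge to an operator
whose spectrum does not contain $-\kappa^2$. Then there are a subinterval
$I$ and a number $N$ such that
$$
{\rm dist}\big(-\kappa^2,\sigma(H_n(\theta))\big)\ge1/N
\qquad\mbox{for}\ \ n\ge N,\ \theta\in I .
$$
For $n\ge N$ the number $\kN(H_n(\theta)+\kappa^2)$ is finite and constant
on $I$.
\end{lem}
\proof For a fixed $n$ the form depends continuously on $\theta$, and the
essential spectrum is $[0,\infty)$. The set of $\theta$ for which the
inequality holds for all $n\ge N$ is therefore closed. These sets cover
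the interval, so by Baire's theorem one of them has an interior point.
No eigenvalue can then cross $-\kappa^2$ as $\theta$ runs through $I$.
\qed

We fix a nonnegative profile $V\in C_0^\infty(-1,1)$ and a nonzero
function $Z\in C_0^\infty(1,2)$ with $\int Z=0$. We also note that if
$V_{\pm1}\in\kV_{1/2}$, then dominated convergence gives
\begin{equation}\label{half}
\frac1a\int\min\{1,\eps|s|\}\,|V_{\pm1}(s)|\,ds=o(\sqrt\lambda).
\end{equation}

\begin{lem}\label{bounded}
The sequence $\lambda_n$ is bounded in each of the following cases:

{\rm(i)} $\beta$ is fixed, $V_{\pm1}=V$, and $H_\beta\to\Xi_\beta$ for
$V_0=V+\theta Z$ with any $\theta\in[1,2]$;

{\rm(ii)} the profiles are fixed, $V_{\pm1}\in\kV_{1/2}$, and
$H_\beta\to\Xi_\beta$ for any $\beta\in[-2,-1]$.
\end{lem}
\proof Suppose that $\lambda_n\to\infty$ along a subsequence. Take
$\kappa$ with $-\kappa^2\notin\sigma(\Xi_\beta)$ for the $\beta$ in
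question, and $I$ from Lemma~\ref{baire}. Put $T:=H_\beta+\kappa^2$.
Dirichlet conditions at $x=\pm\eps R$ give
$$ \kN(T)=\kN_{\rm in}(T)+\kN_{\rm out}(T)+O(1). $$
In the variable $s=x/\eps$ the inner operator is, up to a positive
factor, $-d^2/ds^2+\lambda(\beta V_0+r_n)$ on $(-R,R)$, with
$\|r_n\|_{L^1}=O(a)$. Hence Weyl's law holds,
\begin{equation}\label{weyl}
\kN_{\rm in}(T)=\frac{\sqrt\lambda}\pi
\Big(\int_{-R}^R(\beta V_0)_-^{1/2}\,ds+o(1)\Big),
\end{equation}
where the subscript $-$ denotes the negative part. Indeed, for a step
function and $r_n=0$ this follows by bracketing. An $L^1$-small remainder
is controlled by the subadditivity of $\kN$ and by Lyapunov's bound
$\kN(-d^2/ds^2+r)\le(R\|r\|_{L^1}/2)^{1/2}$.

In case (i) we take $R=2$. Then $\kN_{\rm out}$ does not depend on
$\theta$, while the integral in (\ref{weyl}) is strictly increasing in
$\theta$. This contradicts the constancy of $\kN(T)$ on $I$.

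In case (ii) we choose $R$ so that the integral in (\ref{weyl}) is
positive, and $\beta,\tau\beta\in I$ with $\tau>1$. Then
$\kN_{\rm in}(T(\tau\beta))-\kN_{\rm in}(T(\beta))\ge c\sqrt\lambda$ for
large $n$. Moreover,
$$
\tau T(\beta)=T(\tau\beta)+(\tau-1)B,\qquad
B=-\frac{d^2}{dx^2}+\kappa^2+c_n(\mu_1+\mu_{-1}),
$$
with $c_n=O(1/a)$. It follows that
$\kN_{\rm out}(T(\tau\beta))\ge\kN_{\rm out}(T(\beta))-\kN(B)$.

With Dirichlet conditions at $\pm a$, the Green function of
$-d^2/dx^2+\kappa^2$ is bounded on the diagonal by
$\min\{1,|x-a|,|x+a|\}$. The trace of the Birman--Schwinger operator and
(\ref{half}) therefore give $\kN(B)\le2+o(\sqrt\lambda)$. Thus
$\kN(T(\tau\beta))-\kN(T(\beta))\to\infty$, which is again a
contradiction. \qed

Next we ask what the convergence implies for the transformed potential.
We look at it in a window $t_n+S$, where $S=(-R,R)$ with $R\ge3$, and
either $t_n=0$ (the {\em central} case) or $|t_n|\to\infty$ (the
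{\em distant} case). The window is identified with $S$ by translation, so
in the distant case $\Gamma^0=\kappa^2$ on $S$.

Let $f_n^+$ and $f_n^-$ be the indicators of the unit intervals adjacent
to the window on the right and on the left, and let
$\phi_n^\pm:=P_n^{-1}f_n^\pm$. These functions solve
$\phi''=\Gamma_n\phi$ on $S$. By Green's formula their Wronskian there is
$$
W_n:=\phi_n^-(\phi_n^+)'-(\phi_n^-)'\phi_n^+=\int f_n^-\phi_n^+\,dt .
$$
Suppose that $H_\beta\to\Xi_\beta$ and
$-\kappa^2\notin\sigma(\Xi_\beta)$. For $|x|>a$ the maps $J$ and $J_0$
differ only by a shift of length $a$, so (\ref{res}) and
Lemma~\ref{model} give $\phi_n^\pm-(P^0)^{-1}f_n^\pm\to0$ in
$L^2(|t|>1)$. Hence
\begin{equation}\label{outer}
\phi_n^\pm\to\phi^\pm\ \ \mbox{in}\ \ L^2(S_{\rm out}),\qquad
W_n\to W\ne0 .
\end{equation}
Here $S_{\rm out}=S\setminus[-1,1]$ in the central case and
$S_{\rm out}=S$ in the distant one, and $\phi^\pm$ are solutions of
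$\phi''=\Gamma^0\phi$ on $S$ with Wronskian $W$. To see that $W\ne0$,
note that the kernel of $(\Xi_\beta+\kappa^2)^{-1}$ equals
$e^{-\kappa|x-x'|}/(\kappa(2+\beta\kappa))$ for $x<0<x'$, and approaches
the free kernel far from the origin.

For $\lambda_0\ge0$ we define a measure $q^\infty$ on $(-1,1)$ by
$$
\int g\,dq^\infty:=\int(1+\lambda_0|s|)^2\,
g\Big(\frac{\lambda_0s}{1+\lambda_0|s|}\Big)V_0(s)\,ds,\qquad
g\in C_0^\infty(-1,1).
$$
It equals $\delta_0$ if $\lambda_0=0$. Otherwise it has a locally
integrable density with the same signs as $V_0$.

\begin{lem}\label{limit}
Let $H_\beta\to\Xi_\beta$, $-\kappa^2\notin\sigma(\Xi_\beta)$, and
$\lambda_n\to\lambda_0<\infty$. Suppose that $\Gamma_n=\sigma_n'$ on $S$,
where $\sigma_n\to\sigma$ weakly in $L^2(S)$ and
$(\sigma_n-\sigma)^2dt\to\nu$ weakly as measures. Put
$\Gamma^\infty:=\sigma'-\nu$.

{\rm(a)} In the central case, $\sigma'=\Gamma^\infty=\beta q^\infty-2\delta_0$
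on $(-1,1)$, and the equation $\phi''=\Gamma^\infty\phi$ has no nonzero
solution in $W_0^{1,2}(-1,1)$.

{\rm(b)} In the distant case, and in the central case with $\lambda_0=0$,
we have $\Gamma^\infty=\Gamma^0$ on $S$.
\end{lem}
\proof With the quasi-derivative $\phi^{[1]}:=\phi'-\sigma_n\phi$, the
equation $\phi''=\Gamma_n\phi$ becomes
$$
\phi'=\sigma_n\phi+\phi^{[1]},\qquad
(\phi^{[1]})'=-\sigma_n^2\phi-\sigma_n\phi^{[1]} .
$$
The coefficients are bounded in $L^1(S)$. By Gronwall's lemma, the values
of $|\phi|+|\phi^{[1]}|$ at any two points of $S$ are comparable,
uniformly in $n$.

Consider a sequence of solutions with bounded Cauchy data. It is bounded
in $W^{1,2}(S)$, and the quasi-derivatives have bounded variation. Along
a subsequence the solutions converge uniformly to some $\chi$, and the
quasi-derivatives converge boundedly a.e.\ to some $\chi^{[1]}$. Since
$\sigma_n^2dt\to\sigma^2dt+\nu$, we obtain
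$$
\chi'=\sigma\chi+\chi^{[1]},\qquad
(\chi^{[1]})'=-(\sigma^2+\nu)\chi-\sigma\chi^{[1]},
$$
that is, $\chi''=\Gamma^\infty\chi$. If $\chi$ vanishes on an interval,
then so does $\chi^{[1]}$, and the Cauchy data tend to zero.

It follows that the Cauchy data of $\phi_n^\pm$ are bounded. Otherwise we
could normalize them, and by (\ref{outer}) the limit would vanish on
$S_{\rm out}$. We thus obtain two solutions $\chi^\pm$ of
$\chi''=\Gamma^\infty\chi$ with Wronskian $W$, which coincide with
$\phi^\pm$ on $S_{\rm out}$.

(a) For $|t|\le1-\eta$ we have $w=a/(1-(1-a)|t|)\le a/\eta$. On this set
the total variation of $q_n$ is therefore bounded, and that of $b_n$ is
$O(a)$. At $x=\eps s\in[-a,a]$ we have $w/a=1+(1-a)\lambda|s|$ and
$t=\lambda s\,a/w$, so $q_n\to q^\infty$ on $(-1,1)$ by dominated
convergence. Having locally bounded variation, the $\sigma_n$ converge
strongly in $L^2_{\rm loc}(-1,1)$. This proves the formula for
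$\Gamma^\infty$.

Every solution on $(-1,1)$ is a linear combination of $\chi^\pm$. If it
vanishes at $\pm1$, so does the same combination of $\phi^\pm$. By
(\ref{match}) the latter is then identically zero, and the coefficients
vanish.

(b) In the central case with $\lambda_0=0$ we have
$\Gamma^\infty=\Gamma^0$ on $(-1,1)$, so (a) applies to
$\chi^\pm-\phi^\pm$. Thus in both cases $\chi^\pm=\phi^\pm$ on $S$, and
$(\Gamma^\infty-\Gamma^0)\phi^\pm=0$. Since $\phi^+$ and $\phi^-$ have no
common zero, the claim follows. \qed

\begin{lem}\label{crossing}
Let $U_0,U\in W^{-1,2}(-1,1)$, where $U$ is a locally integrable function
with $U_-\ne0$. Then $\phi''=(U_0+\theta U)\phi$ has a nonzero solution in
$W_0^{1,2}(-1,1)$ for an unbounded set of $\theta>0$.
\end{lem}
\proof The Dirichlet operator $-d^2/dt^2+U_0+\theta U$ is bounded below
and has a compact resolvent, and its eigenvalues are continuous in
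$\theta$. Near Lebesgue points where $U<0$ we find arbitrarily many test
functions with disjoint supports and $\int U\chi^2<0$. Hence the number of
negative eigenvalues tends to infinity with $\theta$. \qed

We can now prove the main result.

\begin{theo}\label{optimal}
Let $\beta\ne0$ and $p>0$. The convergence $H_\beta\to\Xi_\beta$ holds for
all $V_{-1},V_0,V_1\in\kV_p$ if and only if (\ref{rate}) is valid. The
same is true if only smooth bounded profiles are admitted. In particular,
for the class of potentials considered in \cite{ENZ} the necessary and
sufficient condition is $\eps=O(a^5)$.
\end{theo}
\proof Sufficiency is Corollary~\ref{sufficient}. Assume that the
convergence holds for all smooth bounded profiles in $\kV_p$. We put
$V_{\pm1}=V$, fix $\kappa$ with $-\kappa^2\notin\sigma(\Xi_\beta)$, and use
the central window with $R=3$.

First we show that $\lambda\to0$. If not, Lemma~\ref{bounded}(i) gives a
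sequence with $\lambda_n\to\lambda_0\in(0,\infty)$. For $V_0=V+\theta Z$
the quantity $\Phi$ is bounded along this sequence, so $\Gamma_n$ is
bounded in $W^{-1,2}(S)$ by Lemma~\ref{moments}. Hence for each
$\theta>0$ Lemma~\ref{limit}(a) applies along a subsequence. But
$\beta q^\infty=U_0+\theta U$, where $U_0$ and $U$ are integrable and $U$
takes both signs. This contradicts Lemma~\ref{crossing}, and settles the
case $p\ge2$.

Let now $p<2$, and suppose that $a_n^{2+p}\eps_n^{-p}\to0$ along a
sequence. The numbers $s_n:=2a_n/\eps_n$ tend to infinity, and
$a_n^2s_n^p\to0$. Passing to a subsequence, we may assume that the $s_n$
increase, $s_1\ge2$, and
$$
\sum_ka_k^2s_k^p\le\frac12,\qquad\sum_{k>n}a_k^2\le a_n^2,\qquad
\lambda_ns_{n-1}\le1 .
$$
Then
$$
V_0(s):=\Big(1-\sum_ka_k^2\Big)V(s)+\sum_ka_k^2\,V(s-s_k)
$$
is a smooth, bounded, nonnegative element of $\kV_p$. It satisfies
$$
a_n^{-2}\int\omega^2V_0\,ds\le\lambda_n^2(s_{n-1}+1)^2+2\le6 ,
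$$
so the positive measures $q_n$ have bounded mass. Along a further
subsequence they converge weakly on $S$ to a measure $\hat q$, and their
primitives converge strongly in $L^2(S)$. Also $\|b_n\|_*\to0$, because
$\Phi_1=O(\lambda_n)$. Thus
$\Gamma^\infty=\Gamma^0+\beta(\hat q-\delta_0)$, and
Lemma~\ref{limit}(b) yields $\hat q=\delta_0$.

However, the $n$-th term of the series for $V_0$ gives $\mu_0$ the mass
$a_n^2$ in $[a_n,3a_n]$, where $w=1$. Hence $q_n([1,2])\ge1$ for all $n$,
a contradiction. \qed

\section{Convergence criterion for a given triple}

Theorem~\ref{optimal} speaks about a class of profiles. We now fix the
profiles and ask when the scheme works for every $\beta$. Put
$\ell_\pm:=b(\{\pm t>0\})$. We shall assume that
\begin{equation}\label{side}
V_{\pm1}\in\kV_{1/2}\qquad\mbox{and}\qquad\ell_\pm\ge-C(1+\lambda).
\end{equation}
Nothing is required of the profile $V_0$. From
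$$
a\ell_+=\int\big(1-w^2\,1_{\{x>0\}}\big)\,d\mu_1-\int_{x>0}w^2\,d\mu_{-1}
$$
and the analogous formula for $\ell_-$ we get $|\ell_\pm|\le2\Phi_1$.
Hence, for $V_{\pm1}\in\kV_{1/2}$, the inequality in (\ref{side}) holds if
$V_{\pm1}\in\kV_1$ or if $\eps=O(a^3)$. It also holds if
$V_{-1}(s)=V_1(-s)\ge0$, since then
$a\ell_\pm=\int(1-w^2)\,d\mu_1\ge0$.

\begin{lem}\label{split}
Let $V_{\pm1}\in\kV_{1/2}$ and
$\tilde b:=b-\ell_+\delta_1-\ell_-\delta_{-1}$. Then
$\|\tilde b\|_*\le C\sqrt\lambda$. With $\psi:=|\phi(1)|+|\phi(-1)|$ we
have, uniformly in $\phi$,
$$
\Big|\int\phi^2d\tilde b\,\Big|\le
C\sqrt\lambda\,\big(\psi\|\phi'\|+o(1)\|\phi\|_{1,2}^2\big).
$$
\end{lem}
\proof By definition,
$$
\int g\,d\tilde b=\frac1a\sum_\pm\int_{\pm x>0}
w^2\big(g(\pm1)-g\circ t\big)\,d(\mu_1+\mu_{-1}).
$$
If $x=ja+\eps s>0$ with $j=\pm1$, then (\ref{wt}) gives
$w|t-1|=|x-a|\le\eps|s|$, and similarly for $x<0$. For a $g$ which is
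H\"older continuous with exponent $\frac12$, the integral is therefore
$O(\sqrt\eps/a)$, which is the first claim. The second one follows from
(\ref{half}) and
$$
|\phi(t)^2-\phi(\pm1)^2|\le2\psi\|\phi'\|\,|t\mp1|^{1/2}
+C\|\phi\|^2_{1,2}\min\{1,|t\mp1|\}.
$$
\qed

The next estimate provides a monotonicity in $\beta$ which holds whatever
the sign and the tail of $V_0$ may be.

\begin{lem}\label{energy}
Assume (\ref{side}), and let $\lambda_n$ be bounded. If $\kappa$ is large
enough, then for all large $n$, all $\beta\in[-2,-1]$, and all
$\phi\in W^{1,2}(\bR)$ with $P_n\phi=0$ on $(-1,1)$, we have
$$
\big\langle(P_n-\beta\,\partial_\beta P_n)\phi,\phi\big\rangle
\ge c\,\|\phi\|_{1,2}^2 .
$$
\end{lem}
\proof In this proof the constants $C$ do not depend on $\kappa$. Write
$\phi=ye+\eta$, where $y:=\phi(0)$ and $e(t):=(1-|t|)_+$, and put
$$ \kE:=\|\eta'\|^2+\kappa^2\int_{|t|>1}\eta^2\,dt . $$
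As $\eta(0)=0$, we have $\|\eta\|_{1,2}^2\le C\kE$. Moreover,
$\psi^2\le2\kE/\kappa$.

We claim that $|y|\le C\sqrt\kE$. To see it, we test the equation for
$u=J\phi$ with $v(x):=a(1-|x|/(La^2))_+$, where $L\ge1$ is fixed and $n$
is large. By (\ref{wt}), on the support of $v$ we have
$$ u(x)=y\,(a-|x|)+O(aL\sqrt\kE). $$
The kinetic term equals
$$
(u',v')=\frac{2u(0)-u(La^2)-u(-La^2)}{La}=O(a|y|+\sqrt\kE).
$$
The terms containing $\mu_{\pm1}$ and $\kappa^2$ are
$o(1)(|y|+\sqrt\kE)$ as $n\to\infty$. The remaining term is
$$
\frac\beta{a^2}\int uv\,d\mu_0=\beta y\int
(1-a\lambda|s|)\Big(1-\frac{\lambda|s|}L\Big)_+V_0(s)\,ds
+O(L\sqrt\kE).
$$
Since $\lambda_n$ is bounded and $\int V_0=1$, we can fix $L$ so that the
last integral exceeds $\frac12$ for all large $n$. The claim follows, and
with it $\|\phi\|^2_{1,2}\le C\kE$.

The measure $q$ drops out of the form to be estimated:
$$
P-\beta\partial_\beta P=-\frac{d^2}{dt^2}-2(1-a)\delta_0
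+\Big(\frac4\beta-1\Big)(\delta_1+\delta_{-1})
+\Big(1-\frac{4a}\beta\Big)b+\kappa^2\rho .
$$
We have $\|\phi'\|^2-2y^2=\|\eta'\|^2-2y(\phi(1)+\phi(-1))$ and
$1\le1-4a/\beta\le3$. By (\ref{side}) and Lemma~\ref{split}, the form is
therefore bounded below by
$$
\kE-C\psi\big(|y|+\psi+\|\phi'\|\big)-o(1)\|\phi\|_{1,2}^2
\ge\big(1-C\kappa^{-1/2}-o(1)\big)\kE .
$$
It remains to choose $\kappa$ large. \qed

\begin{theo}\label{criterion}
Assume (\ref{side}). Then $H_\beta\to\Xi_\beta$ for every $\beta\ne0$ if
and only if $D\to0$. In that case $\eps=o(a^2)$.
\end{theo}
\proof Sufficiency is contained in Theorem~\ref{error}. Assume the
convergence for every $\beta$ and take any sequence $\eps_n\to0$. By
Lemma~\ref{bounded}(ii) we may suppose that
$\lambda_n\to\lambda_0<\infty$. We take $\kappa$ from
Lemma~\ref{energy}, and then $I\subset[-2,-1]$ from Lemma~\ref{baire}.

\vspace{1mm}\noindent
{\em Step 1: in any central or distant window, $q_n$ and $b_n$ are bounded
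in $W^{-1,2}(S)$.} The functions
$F_n^\pm(\beta):=\langle P_n^{-1}f_n^\pm,f_n^\pm\rangle$ are matrix
elements of the resolvent of $H_\beta$, so they are bounded on $I$
uniformly in $n\ge N$. Lemma~\ref{energy} gives
$$
\frac d{d\beta}\big(\beta F_n^\pm\big)
=\big\langle(P_n-\beta\partial_\beta P_n)\phi_n^\pm,\phi_n^\pm\big\rangle
\ge c\,\|\phi_n^\pm\|^2_{1,2} ,
$$
and hence $\int_I\|\phi_n^\pm\|_{1,2}^2\,d\beta\le C$. By (\ref{outer}),
$W_n$ converges on $I$ pointwise, and thus in measure, to a continuous
function without zeros. So for every large $n$ there are two values
$\beta\in I$, at least $|I|/3$ apart, at which
$\|\phi_n^\pm\|_{1,2}\le C$ and $|W_n|\ge c$.

For such a $\beta$ put $\Psi:=\phi_n^-+i\phi_n^+$ and $r:=|\Psi|$. On $S$
we have $r>0$ and $|\Psi'|^2=(r')^2+W_n^2/r^2$. Consequently
$\int_Sr^{-2}\le C$, and $\int_S|r'/r|\le C$ by the Schwarz inequality.
These two bounds imply $r\ge c$ on $S$. The identity
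$$
\int\chi\,d\Gamma_n=-\int\Psi'\,(\chi/\Psi)'\,dt,\qquad
\chi\in W^{1,2}_0(S),
$$
now shows that $\Gamma_n$ is bounded in $W^{-1,2}(S)$. By (\ref{E}), so is
$\beta q_n+(1-2a_n/\beta)b_n$. This holds for two separated values of
$\beta$, which proves the claim.

\vspace{1mm}\noindent
{\em Step 2: $\lambda_0=0$.} Take a central window. By Step~1,
Lemma~\ref{limit}(a) applies along a subsequence for each
$\beta\ne0,-2/\kappa$, and $q^\infty\in W^{-1,2}(-1,1)$. If $\lambda_0>0$,
then $q^\infty$ is a function with a nonzero positive part. This
contradicts Lemma~\ref{crossing} with $U=-q^\infty$ and $\theta=-\beta$.
Since the sequence was arbitrary, $\eps=o(a^2)$.

\vspace{1mm}\noindent
{\em Step 3: $D\to0$.} Suppose that $D_n\ge c$. By (\ref{unif}) there are
intervals of length two on which the sum of the $W^{-1,2}$ norms of
$q_n-\delta_0$ and $b_n$ stays away from zero. Along a subsequence, these
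intervals lie in a fixed compact part of a central or a distant window.

Let $Q_n$ and $B_n$ be the mean-zero primitives of $q_n-\delta_0$ and
$b_n$ in that window. By Step~1 we may assume that $Q_n\to Q$ weakly in
$L^2(S)$ and that $(Q_n-Q)^2dt\to\nu_0$. By Step~2 and Lemma~\ref{split},
$b_n$ differs by $o(1)$ from a combination of $\delta_{\pm1}$. Being
bounded, $B_n$ thus converges {\em strongly} to some $B$ along a
subsequence. Hence
$$ \Gamma^\infty=\Gamma^0+\beta Q'+B'-\beta^2\nu_0 . $$
By Lemma~\ref{limit}(b), $\beta Q'+B'-\beta^2\nu_0=0$ on $S$ for all
$\beta\ne0,-2/\kappa$. Therefore $Q=B=0$, and $\nu_0=0$ on $S$. This means
that $Q_n$ and $B_n$ tend to zero in $L^2_{\rm loc}(S)$, contrary to the
choice of the window. \qed

\begin{cor}\label{given}
Let $V_{\pm1}\in\kV_1$.

{\rm(a)} If $V_0\in\kV_2$, in particular if it has a compact support,
then $H_\beta\to\Xi_\beta$ for every $\beta\ne0$ if and only if
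$\eps=o(a^2)$.

{\rm(b)} If $V_0\ge0$ and $V_0(s)=|s|^{-1-p}$ for large $|s|$, where
$0<p<2$, then $H_\beta\to\Xi_\beta$ for every $\beta\ne0$ if and only if
$\eps=o(a^{1+2/p})$.
\end{cor}
\proof Part (a) combines Theorem~\ref{criterion} with
Corollary~\ref{sufficient}. In (b) either condition implies
$\lambda\to0$, so $\Phi_1\to0$. Put $m:=\eps^pa^{-2-p}$. Then
$a^{-2}\int\omega^2V_0\le Cm$, so $m\to0$ implies $\Phi\to0$. Conversely,
$q\ge0$ gives $D\ge c\,q([1,2])\ge c'm$. \qed

\begin{rem}
{\rm The words ``for every $\beta$'' in Theorem~\ref{criterion} cannot be
replaced by ``for one $\beta$''. Let $1<p<2$ and $\eps=a^{1+2/p}$. Take
even nonnegative profiles with $V_1=V_{-1}$, such that
$V_0(s)=|s|^{-1-p}$ and $V_{\pm1}(s)=|s|^{-1-p/2}$ for large $|s|$. The
substitution $\xi=\eps|s|/a$ shows that the positive measures $q$ converge
weakly, with convergence of the total mass, to
$\delta_0+c_0(\delta_1+\delta_{-1})$, and that $\ell_\pm\to c_1$. Here
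$$
c_0=\int_0^\infty\min\{1,\xi^2\}\,\xi^{-1-p}\,d\xi,\qquad
c_1=\int_0^2(2-\xi)\,\xi^{-p/2}\,d\xi .
$$
By equicontinuity of the test functions, $q$ converges also in
$\|\cdot\|_*$, and $\|\tilde b\|_*\to0$ by Lemma~\ref{split}. Thus $D$
does not tend to zero. Nevertheless $\|E\|_*\to0$ for $\beta=-c_1/c_0$,
and the proof of Theorem~\ref{error} gives $H_\beta\to\Xi_\beta$ for this
value.}
\end{rem}

We do not know whether Theorem~\ref{criterion} remains true without the
lower bound on $\ell_\pm$ in (\ref{side}). Within the class of
\cite{ENZ}, this question concerns only outer profiles without a first
moment, squeezed so slowly that $\eps/a^3$ is unbounded.
Theorems~\ref{error} and~\ref{optimal} do not depend on it.

\end{document}
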